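\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{On the period of the LLSvS eightfold, \\ via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \A {\mathcal A}
\newcommand \C {\mathbb C}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}

\DeclareMathOperator \td {td}
\DeclareMathOperator \Gr {Gr}
\DeclareMathOperator \ch {ch}

\newcommand \Ktop {K_{\rm top}}
\newcommand \prim {{\rm prim}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $Z$ be the symplectic eightfold built from twisted cubics on a cubic fourfold $Y$.  Addington and Giovenzana proved that the Abel--Jacobi map identifies the integral Hodge lattices $H^4_\prim(Y)$ and $H^2_\prim(Z)$, and they identified all of $H^2(Z)$ with a sublattice of the Mukai lattice of $Y$.  We give a short proof of both results, using a Koszul complex, a pencil of twisted cubics, and the Picard--Lefschetz formula.
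\end{abstract}

\section*{Introduction}

By a theorem of Beauville and Donagi \cite{bd}, the universal line on a smooth cubic fourfold $Y \subset \P^5_\C$ identifies $H^4_\prim(Y,\Z)$ with the primitive second cohomology of the variety of lines, compatibly with the Hodge structures and, up to sign, with the pairings.  Passing from lines to twisted cubics, Lehn, Lehn, Sorger, and van Straten \cite{llsvs} obtained an irreducible holomorphic symplectic eightfold $Z$, and Addington and Giovenzana \cite{ag} determined its period.  Our purpose is to give a simpler proof of their result.

It comes in two forms, the first of which concerns primitive cohomology.  We write $h$ for the hyperplane class on $Y$, and $q$ for the Beauville--Bogomolov--Fujiki form on $H^2(Z,\Z)$.

\begin{thm}[{\cite[Thm.~1]{ag}}] \label{H2prim}
Suppose that $Y$ is smooth and contains no plane.  Let $M$ be its space of generalized twisted cubics, with universal curve $C \subset Y \times M$ and contraction $u\colon M \to Z$.  Then $u^*$ embeds $H^2(Z,\Z)$ in $H^2(M,\Z)$, and the correspondence $C$ gives an isomorphism of Hodge structures
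\[ [C]_*\colon H^4_\prim(Y,\Z) \xrightarrow{\,\sim\,} u^* H^2_\prim(Z,\Z) \]
under which the intersection pairing corresponds to $-q$.
\end{thm}

\noindent Here Tate twists are suppressed, and $H^2_\prim(Z,\Z)$ is the orthogonal complement of the natural polarization, which deforms along with $Y$. \medskip

The second form involves the Mukai lattice of Addington and Thomas \cite{at},
\[ \Ktop(\A) = \bigl\{ \kappa \in \Ktop(Y) \bigm| \chi(\O_Y(ih),\kappa) = 0 \text{ for } i = 0,1,2 \bigr\}, \]
and the projections $\lambda_1, \lambda_2 \in \Ktop(\A)$ of $[\O_\ell(1)]$ and $[\O_\ell(2)]$, where $\ell \subset Y$ is a line.

\begin{thm}[{\cite[Thm.~2]{ag}}] \label{H2full}
In the same setting, let $\Phi\colon \Ktop(Y) \to \Ktop(M)$ be the transform with kernel $I_C^\vee(-3h)$, where $\vee$ denotes the derived dual.  Then $c_1 \circ \Phi$ gives an isomorphism of Hodge structures
\[ \Ktop(\A) \supset \langle \lambda_2-\lambda_1 \rangle^\perp \xrightarrow{\,\sim\,} u^* H^2(Z,\Z) \]
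under which the Euler pairing $\chi$ corresponds to $-q$.
\end{thm}

We know of two earlier approaches.  Addington and Giovenzana specialize to a Pfaffian cubic, where a derived equivalence gives a birational map from $Z$ to the Hilbert scheme of four points on a K3 surface, and they transport O'Grady's description of the period of the latter.  To control this map in codimension 1 they use Bayer and Macr\`i's description of the movable cone, together with a long computation in Schubert calculus.  Li, Pertusi, and Zhao \cite{lpz} obtain a statement close to Theorem \ref{H2full} by showing, through wall-crossing, that $Z$ is a moduli space of Bridgeland-stable objects, and then appealing to the theory of stability conditions in families \cite{families}.

The proof below does not compare $Z$ with any other moduli space.  We first restrict to the curves with an embedded point, which shows that $c_1 \circ \Phi$ descends to $Z$ and at the same time takes care of the polarization.  Next, a pencil of hyperplane sections of a cubic scroll shows that $[C]_*$ is not divisible by any integer $n>1$ on primitive cohomology.  The Picard--Lefschetz formula then leaves only a scale factor and an index of 1 or 3 undetermined, and comparing discriminants fixes both.  Like \cite{ag}, we take as known that $Z$ is of K3$^{[4]}$-type, but we use this only to know the rank, signature, parity, and discriminant of $q$.

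Several ingredients are borrowed.  The Koszul argument in \S\ref{descent_sec} is a version in families of Addington and Lehn's \cite[Lem.~1(b)]{al}.  The passage to local systems and the comparison \eqref{GRR} of $\Phi$ with $[C]_*$ are as in \cite{ag}.  Studying Abel--Jacobi maps through vanishing cycles is classical; see Clemens \cite{clemens} and Shimada \cite{shimada}.  It is also a familiar strategy to obtain an isometry up to scale and find the scale on a special member of the family; compare Benedetti and Song's work on Debarre--Voisin fourfolds \cite{bs}. \medskip

In \cite[\S2]{ag}, criteria for $Z$ to be birational to a moduli space of sheaves on a K3 surface are deduced from the statement of Theorem \ref{H2full}.  We have nothing to add to that deduction and do not repeat it.

\section{Proof of Theorems \ref*{H2prim} and \ref*{H2full}}

\subsection{Background and first reductions} \label{background}

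Write $\Lambda = H^4_\prim(Y,\Z)$.  This is the orthogonal complement of $h^2$ in the unimodular lattice $H^4(Y,\Z)$.  It has signature $(20,2)$ and discriminant 3, so it has index 3 in its dual $\Lambda^* \subset \Lambda \otimes \Q$.  Apart from the existence of cubics containing a cubic scroll, recalled in \S\ref{scroll_sec}, we will use the following facts.
\begin{enumerate}
\item[(a)] \emph{The contraction} \cite[Thms.~A and B]{llsvs}; see also the summary in \cite[\S1]{al}.  The varieties $M$ and $Z$ are smooth and projective, $Z$ is simply connected and contains a copy of $Y$, and $u$ is a $\P^2$-bundle $M \to Z'$ followed by the blow-up $Z' \to Z$ along $Y$.  A curve lying over $y \in Y \subset Z$ is a plane cubic with an embedded point at $y$.  The construction works in families \cite[Introduction]{llsvs}.

\item[(b)] \emph{The deformation type} \cite{al}; see \cite{lehn} for another proof.  The eightfold $Z$ is of K3$^{[4]}$-type.  Hence by \cite{beauville} the lattice $(H^2(Z,\Z),q)$ is even, with signature $(3,20)$ and discriminant 6.

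\item[(c)] \emph{Lefschetz theory} \cite[Lem.~2.26, Thm.~3.16, Prop.~3.23]{voisin}.  The group $\Lambda$ is generated by vanishing cycles $\delta$, which have $\delta^2 = 2$.  The monodromy group of the family of smooth cubics contains the reflections $\alpha \mapsto \alpha - (\alpha\cdot\delta)\delta$, and acts transitively on the vanishing cycles up to sign.

\item[(d)] \emph{The Mukai lattice} \cite[\S2, especially Prop.~2.3]{at}.  The pairing $\chi$ on $\Ktop(\A)$ is symmetric, with $\chi(\lambda_i,\lambda_i) = -2$ and $\chi(\lambda_1,\lambda_2) = 1$.  The Mukai vector $\ch(-)(\td Y)^{1/2}$ is a Hodge isometry from $\langle \lambda_1,\lambda_2 \rangle^\perp$ onto $\Lambda$.
\end{enumerate}

Let $\Delta = u^{-1}(Y) \subset M$, and let $p\colon \Delta \to Y$ be the restriction of $u$.  By (a), $\Delta$ is a $\P^2$-bundle over a $\P^3$-bundle over $Y$.

\begin{lem} \label{descent_lemma}
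The maps $u^*$ and $p^*$ are injective on $H^2(-,\Z)$.  If a class in $H^2(M,\Z)$ vanishes on a fiber of $p$, then it lies in $u^* H^2(Z,\Z)$.
\end{lem}
\begin{proof}
For any $\P^n$-bundle $X \to B$ with connected base, the Leray spectral sequence gives an exact sequence
\[ 0 \to H^2(B,\Z) \to H^2(X,\Z) \to H^2(\P^n,\Z). \]
Moreover $H^2(Z',\Z) = H^2(Z,\Z) \oplus \Z D$, where the exceptional divisor $D$ has degree $-1$ on the fibers $\P^3$ of $D \to Y$.  This gives the injectivity.  A class that vanishes on $p^{-1}(y)$ vanishes on a fiber of $M \to Z'$, so it comes from a class on $Z'$.  The latter vanishes on the $\P^3$ over $y$, because its pullback to the $\P^2$-bundle $p^{-1}(y)$ does, so it comes from $Z$.
\end{proof}

From now on we identify $\Lambda$ with $\langle \lambda_1,\lambda_2 \rangle^\perp$ using (d), and we put
\[ N = \langle \lambda_2-\lambda_1 \rangle^\perp, \qquad \mu = \lambda_1+\lambda_2 \in N. \]
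If $\kappa \in N$ then $\kappa + \chi(\lambda_1,\kappa)\mu$ is orthogonal to both $\lambda_1$ and $\lambda_2$, so there is an orthogonal decomposition
\begin{equation} \label{N_splits}
N = \Lambda \oplus \Z\mu, \qquad \chi(\mu,\mu) = -2.
\end{equation}
From the explicit expressions
\begin{align*}
\lambda_1 &= [\O_\ell(1)] - [\O_Y(h)] + 4[\O_Y], \\
\lambda_2 &= [\O_\ell(2)] - [\O_Y(2h)] + 4[\O_Y(h)] - 6[\O_Y]
\end{align*}
we see that $\mu$ has rank 0 and $c_1(\mu) = h$.  A class $\alpha \in \Lambda$ is annihilated by $h$, and $\td Y$ is a polynomial in $h$, so the corresponding K-theory class has Chern character equal to $\alpha$.  In particular it has rank 0 and $c_1 = 0$.

Since $C$ has codimension 3, we have $\ch(I_C^\vee) = 1 + [C] + \dotsb$, and the Riemann--Roch formula gives
\[ \ch \Phi(\alpha) = \pi_{M*}\bigl( \pi_Y^*(\alpha\, e^{-3h} \td Y) \cdot \ch(I_C^\vee) \bigr) = \pi_{M*}\bigl( \pi_Y^*\alpha \cdot (1 + [C] + \dotsb) \bigr). \]
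Taking the part in $H^2$, we get
\begin{equation} \label{GRR}
c_1(\Phi(\alpha)) = [C]_*\alpha \qquad \text{for } \alpha \in \Lambda.
\end{equation}
This holds integrally, because $M$ is simply connected by (a) and so $H^2(M,\Z)$ is torsion-free.  As $C$ and $\mu$ are algebraic, \eqref{N_splits} and \eqref{GRR} show that $c_1 \circ \Phi$ is a morphism of Hodge structures on $N$.

Finally, let $U \subset \P^{55}$ parametrize the smooth cubics that contain no plane.  By (a), the groups $N$, $H^2(M,\Z)$, and $H^2(Z,\Z)$ form local systems on $U$, and parallel transport respects $\Lambda$, $\mu$, $q$, $u^*$, and $c_1 \circ \Phi$.  Because $U$ is a non-empty Zariski open subset of the space of all smooth cubics, it is connected, and $\pi_1(U)$ surjects onto the fundamental group of that space.  So the monodromy operators in (c) are all induced by loops in $U$.

\subsection{Proof of Theorem \ref*{H2full} by monodromy} \label{main_sec}

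We need two geometric facts, which will be proved in \S\ref{descent_sec} and \S\ref{scroll_sec}.

\begin{prop} \label{descent_prop}
There is a unique homomorphism $\theta\colon N \to H^2(Z,\Z)$ with $u^* \circ \theta = c_1 \circ \Phi$.  It satisfies $\theta(\kappa)|_Y = -c_1(\kappa)$.
\end{prop}

\noindent Since $u^*$ is injective, $\theta$ is a morphism of Hodge structures and commutes with parallel transport.

\begin{prop} \label{scroll_prop}
There is no integer $n > 1$ with $\theta(\Lambda) \subset n H^2(Z,\Z)$.
\end{prop}

Granting these, we must show that $\theta$ is bijective and takes $\chi$ to $-q$.  Put $H = -\theta(\mu)$, and let $K$ be the kernel of the restriction $H^2(Z,\Z) \to H^2(Y,\Z) = \Z h$.  Proposition \ref{descent_prop} gives $H|_Y = h$ and $\theta(\Lambda) \subset K$.  Thus
\begin{equation} \label{H2_splits}
H^2(Z,\Z) = K \oplus \Z H
\end{equation}
as groups, and $K$ has rank 22.

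For each vanishing cycle $\delta$, choose a loop in $U$ that acts on $\Lambda$ as the reflection in $\delta$.  It acts on $H^2(Z,\Z)$ by an isometry $g_\delta$ that fixes $H$ and satisfies
\begin{equation} \label{PL}
g_\delta\, \theta(\alpha) = \theta(\alpha) - (\alpha\cdot\delta)\, \theta(\delta) \qquad \text{for } \alpha \in \Lambda \otimes \Q.
\end{equation}

First we bound the index of $\theta(\Lambda)$ in $K$.  If one class $\theta(\delta)$ were divisible by some $n > 1$, then by (c) all of them would be, and hence so would every element of $\theta(\Lambda)$, contrary to Proposition \ref{scroll_prop}.  So each $\theta(\delta)$ is non-zero and indivisible.  Now suppose that $\alpha \in \Lambda \otimes \Q$ and that $\theta(\alpha)$ is integral.  By \eqref{PL}, the class $(\alpha\cdot\delta)\,\theta(\delta)$ is integral, so $\alpha\cdot\delta \in \Z$ for every $\delta$, so $\alpha \in \Lambda^*$.  In particular, the kernel of $\theta$ on $\Lambda \otimes \Q$ is a $\Q$-subspace contained in $\Lambda^*$, hence is zero.  By counting dimensions we get $\theta(\Lambda \otimes \Q) = K \otimes \Q$, and therefore
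\[ \theta(\Lambda) \subset K \subset \theta(\Lambda^*). \]
So the index $e = [K : \theta(\Lambda)]$ is 1 or 3.

Next we compare the pairings.  The isometry $g_\delta$ sends $\theta(\delta)$ to $-\theta(\delta)$, so
\begin{equation} \label{orth}
q\bigl(x + g_\delta x,\, \theta(\delta)\bigr) = 0 \qquad \text{for all } x \in H^2(Z,\Z).
\end{equation}
Taking $x = H$, we find that $H$ is orthogonal to $\theta(\Lambda)$, so the sum \eqref{H2_splits} is orthogonal.  Taking $x = \theta(\alpha)$ and using \eqref{PL}, we find that
\[ 2\,q\bigl(\theta(\alpha),\theta(\delta)\bigr) = (\alpha\cdot\delta)\, q\bigl(\theta(\delta),\theta(\delta)\bigr). \]
The number $q(\theta(\delta),\theta(\delta))$ is even by (b) and independent of $\delta$ by (c); call it $2m$.  Since the vanishing cycles generate $\Lambda$, we obtain
\[ q\bigl(\theta(\alpha),\theta(\beta)\bigr) = m\,(\alpha\cdot\beta) \qquad \text{for all } \alpha,\beta \in \Lambda. \]

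Now $\theta(\Lambda) \oplus \Z H$ has index $e$ in a lattice of discriminant 6, so
\[ 3\, m^{22}\, \lvert q(H,H) \rvert = 6e^2. \]
The right-hand side is 6 or 54, which forces $m = \pm 1$.  Then the integral lattice $K$ has discriminant $3/e^2$, so $e = 1$ and $q(H,H) = \pm 2$.  As $\Lambda$ has signature $(20,2)$ and $q$ has signature $(3,20)$, the signs must be
\[ m = -1, \qquad q(H,H) = 2. \]
Comparing \eqref{N_splits} with \eqref{H2_splits}, we conclude that $\theta$ is an isometry from $(N,\chi)$ onto $(H^2(Z,\Z),-q)$.  This proves Theorem \ref{H2full}. \qed

\subsection{Proof of Proposition \ref*{descent_prop}} \label{descent_sec}

We will show that
\begin{equation} \label{on_Delta}
c_1(\Phi(\kappa))|_\Delta = -p^* c_1(\kappa) \qquad \text{for } \kappa \in N.
\end{equation}
This is enough: the right-hand side vanishes on the fibers of $p$, so by Lemma \ref{descent_lemma} we have $c_1(\Phi(\kappa)) = u^*\theta(\kappa)$ for a unique class $\theta(\kappa)$, and the injectivity of $p^*$ gives $\theta(\kappa)|_Y = -c_1(\kappa)$.

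For $t \in \Delta$, removing the embedded point from the curve $C_t$ leaves a plane cubic $E_t$.  Let us check that these form a family.  Since $Y$ contains no plane, its plane sections form a flat family of cubic curves over $\Gr(3,6)$, so the pairs $(t,\Pi)$ with $\Pi \cap Y \subset C_t$ form a closed subscheme of $\Delta \times \Gr(3,6)$.  For each $t$ there is exactly one such plane $\Pi$, namely the span of $E_t$.  As $\Delta$ is smooth, Zariski's main theorem shows that the reduction of this subscheme is the graph of a morphism $\Delta \to \Gr(3,6)$.

Thus the curves $E_t$ form a flat subfamily $E$ of $C_\Delta = C|_{Y \times \Delta}$.  It has codimension 3 in $Y \times \Delta$, and is cut out by a rank-3 bundle $W$ of linear forms, so we have a Koszul resolution
\begin{equation} \label{koszul}
0 \to \O_Y \boxtimes {\textstyle\bigwedge^3} W \to \O_Y(h) \boxtimes {\textstyle\bigwedge^2} W \to \O_Y(2h) \boxtimes W \to I_E(3h) \to 0.
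\end{equation}
The kernel of $\O_{C_\Delta} \to \O_E$ is flat over $\Delta$, and its fiber over $t$ has length 1 and is supported at $p(t)$.  So it is a line bundle on the graph of $p$.  Writing $\gamma = (p,1)\colon \Delta \to Y \times \Delta$, we get an exact sequence
\begin{equation} \label{embedded}
0 \to I_{C_\Delta}(3h) \to I_E(3h) \to \gamma_* L \to 0
\end{equation}
for some line bundle $L$ on $\Delta$.

Because $C$ is flat over $M$, the class $\Phi(\kappa)|_\Delta$ is the transform of $\kappa$ with kernel $I_{C_\Delta}(3h)^\vee$.  By \eqref{embedded}, this is the difference of the transforms with kernels $I_E(3h)^\vee$ and $(\gamma_* L)^\vee$.  By \eqref{koszul}, the first is
\[ \sum_{i=0}^2 (-1)^i\, \chi(\O_Y(ih),\kappa)\, \bigl[{\textstyle\bigwedge^{3-i}} W^\vee\bigr], \]
which vanishes by the definition of $\Ktop(\A)$.  For the second, the graph is smooth of codimension 4, so $(\gamma_* L)^\vee = \gamma_* L'[-4]$ for another line bundle $L'$.  Hence
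\[ \Phi(\kappa)|_\Delta = -[L'] \cdot p^*\kappa. \]
We saw in \S\ref{background} that every $\kappa \in N$ has rank 0, so $L'$ does not contribute to the first Chern class, and \eqref{on_Delta} follows. \qed

\subsection{Proof of Proposition \ref*{scroll_prop}} \label{scroll_sec}

Since $\theta$ commutes with parallel transport and $U$ is connected, we are free to choose the cubic.  We take a very general member $Y$ of Hassett's divisor $\mathcal C_{12}$.  By \cite[\S4.1.2]{hassett}, it contains a smooth cubic scroll $S \subset \P^4$, and the classes $h^2$ and $[S]$, whose Gram matrix is $\left(\begin{smallmatrix} 3 & 3 \\ 3 & 7 \end{smallmatrix}\right)$, form a basis of the lattice $H^{2,2}(Y) \cap H^4(Y,\Z)$.  Every surface in $Y$ therefore has degree divisible by 3, so $Y$ contains no plane.  Moreover $\langle h^2,[S] \rangle$ is saturated in the unimodular lattice $H^4(Y,\Z)$, so there is an integral class $\alpha$ with
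\[ \alpha \cdot h^2 = 0, \qquad \alpha \cdot [S] = 1. \]

The smooth hyperplane sections of $S$ are twisted cubics, so a general pencil of hyperplane sections gives a morphism $f\colon \P^1 \to M$.  The pullback of the flat family $C$ along $f$ is the blow-up $\tilde S$ of $S$ at the three base points of the pencil, and it maps birationally onto $S \subset Y$.  Using \eqref{GRR}, we find that
\[ \int_{\P^1} f^* u^* \theta(\alpha) = \int_{\P^1} f^* [C]_* \alpha = \int_{\tilde S} \alpha = \alpha \cdot [S] = 1. \]
So $\theta(\alpha)$ is not divisible by any $n > 1$. \qed

\subsection{Proof of Theorem \ref*{H2prim}}

The injectivity of $u^*$ is part of Lemma \ref{descent_lemma}.  The natural polarization of $Z$ is defined over all of $U$, so its class is fixed by every $g_\delta$.  By \eqref{orth} it is orthogonal to $\theta(\Lambda) = K$, hence is a non-zero multiple of $H$.  Therefore
\[ H^2_\prim(Z,\Z) = H^\perp = \theta(\Lambda). \]
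By \eqref{GRR} we have $u^* \circ \theta = [C]_*$ on $\Lambda$, so Theorem \ref{H2prim} is obtained by restricting Theorem \ref{H2full} to $\Lambda$. \qed

\end{document}
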